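\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}%
{\begin{trivlist}\item[\hspace*{\labelsep}{\it Proof.\/}]}%
{\hfill$\Box$\end{trivlist}}

\begin{document}

\title{A note on the hardness of rank 3 scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider makespan minimization on unrelated machines when the matrix of
processing times has low rank. Chen, Ye and Zhang proved that a ratio of
$3/2-\epsilon$ is NP-hard to achieve for rank 4, and that rank 3 is APX-hard.
Maack, Pukrop and Rodriguez Rasmussen later extended the bound $3/2-\epsilon$
to rank 3. We obtain all three results from one short reduction. It starts
from ordinary SAT, and uses two kinds of jobs and one formula for the speeds
of all machines.

\vskip 2mm\noindent{\bf Keywords.} Scheduling, Low rank, Inapproximability
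\end{abstract}

\section{Introduction}
Bhaskara et al.~\cite{low} introduced the following scheduling problem,
called $LRS(D)$. Each machine has a {\em speed vector} and each job has a
{\em size vector}, both nonnegative and of dimension $D$. The time a job takes
on a machine is the inner product of the two vectors, so the matrix of
processing times has rank at most $D$. The task is to assign the jobs to the
machines so that the makespan, i.e., the largest machine load, is minimized.

For $D=1$ the machines are related, and Hochbaum and Shmoys~\cite{HS} gave a
polynomial time approximation scheme. For unbounded $D$ they are unrelated.
Here Lenstra et al.~\cite{LST} gave a 2-approximation algorithm and showed
that every ratio below $3/2$ is NP-hard to achieve. Bhaskara et
al.~\cite{low} obtained the same lower bound for $D=7$.

Chen, Ye and Zhang~\cite{CYZ} lowered this to $D=4$, using a special form of
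3-dimensional matching whose hardness they first had to establish. By a
second reduction, from one-in-three 3SAT, they showed that $LRS(3)$ is
APX-hard, in the sense that some constant ratio greater than 1 is NP-hard to
achieve (see also~\cite{CMYZ}).

The closest work to ours is that of Maack, Pukrop and Rodriguez
Rasmussen~\cite{MPR}. They gave shorter proofs of these two results by way of
restricted assignment with three and with two resources, a problem which is
then simulated by low rank instances as in Maack and Jansen~\cite{MJ}. With a
much more involved construction, built around a sorting process, they also
proved the following theorem. All their reductions start from a tailored
satisfiability problem of~\cite{MJ}.

\begin{theorem}\label{th:main}
Unless $P=NP$, $LRS(3)$ has no polynomial time $(3/2-\epsilon)$-approximation
algorithm for any $\epsilon>0$.
\end{theorem}

Theorem~\ref{th:main} contains both results of~\cite{CYZ}. It gives the
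APX-hardness of $LRS(3)$ directly, and appending a zero to every vector gives
the bound $3/2-\epsilon$ for $LRS(4)$.

Our contribution is a simple proof of Theorem~\ref{th:main}. The only fact we
assume is that SAT is NP-complete~\cite{Cook}. The proof needs no special
form of SAT, no intermediate scheduling problem and no sorting.

The idea is to arrange the machines in a grid, with a column for each variable
and a row for each clause. Three coordinates suffice to confine every job to
two adjacent cells. The jobs of a column carry a truth value along it. Each
row has one job too many, and this job fits only in a cell where the truth
value satisfies the clause.

Several ingredients have earlier sources. Excluding a job from a machine by
powers of a large number is the method of~\cite{low,CYZ}. Jobs of size 1 or 2
that choose between two places appear in the hardness proof for graph
balancing by Ebenlendr et al.~\cite{EKS}. The coordinates for the grid were
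suggested by Schnyder's representation of planar graphs in three
dimensions~\cite{Sch}, although we do not use his theorem. Finally, we take
from Lokshtanov et al.~\cite{LMS} the device of representing variables by
paths and repeating the formula $n+1$ times, so that in some copy no path
changes its state.

\section{Inapproximability of rank 3 scheduling}
We may assume $\epsilon<1/2$. Let $N=\lceil 6/\epsilon\rceil$, so that
$N\ge 12$ and $3/N\le\epsilon/2$. From a SAT instance $I_{sat}$ we build an
instance $I_{sch}$ of $LRS(3)$. Its optimal makespan will be at most
$2+\epsilon$ if $I_{sat}$ is satisfiable, and at least $3$ otherwise.

\subsection{Construction of the scheduling instance}
Let $z_1,\dots,z_n$ be the variables of $I_{sat}$. We may assume that no
clause contains both a variable and its negation. Write down the list of
clauses $n+1$ times in succession, and denote the resulting sequence by
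$\beta_1,\dots,\beta_m$. Each of the $n+1$ copies is called a {\em block}.

\medskip\noindent\textbf{Machines.} For $1\le i\le n$ and $1\le j\le m$ there
is a {\em cell} $(i,j)$, lying in column $i$ and row $j$. It contains two
machines, $A_{i,j}$ and $B_{i,j}$. Every machine has two parameters $a$ and
$b$, given in Table~\ref{table:machine}. A machine in cell $(i,j)$ has the
speed vector
\[
\bigl(aN^{-j},\; bN^{j+2i},\; bN^{j-2i}\bigr).
\]

\begin{table}[!ht]
\centering
\caption{Parameters of machines}\label{table:machine}
\smallskip
\begin{tabular}{|l|c|c|c|}
\hline Machines & $a$ & $b$ & $(a+b)/3$\\
\hline $A_{i,j}$, if $z_i\in\beta_j$ & 1 & 2 & 1\\
\hline $A_{i,j}$, if $\neg z_i\in\beta_j$ & 2 & 1 & 1\\
\hline $A_{i,j}$, otherwise & 2 & 2 & $4/3$\\
\hline $B_{i,j}$ & 3 & 3 & 2\\
\hline
\end{tabular}
\end{table}

\noindent\textbf{Jobs.} There are {\em variable jobs} $v_{i,j}$ for
$1\le i\le n$, $1\le j\le m-1$, and {\em clause jobs} $u_{i,j}$ for
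$0\le i\le n$, $1\le j\le m$. Their size vectors are
\begin{align*}
s(v_{i,j})&=\bigl(N^{j},\;\tfrac12N^{-j-1-2i},\;\tfrac12N^{-j-1+2i}\bigr),\\
s(u_{i,j})&=\tfrac13\bigl(N^{j},\;N^{-j-2i-2},\;N^{-j+2i}\bigr).
\end{align*}

All entries are positive rationals with $O((n+m)\log N)$ bits, so the
construction takes polynomial time. The next lemma is all that we need to know
about the vectors. It says that $v_{i,j}$ must choose between cells $(i,j)$
and $(i,j+1)$, and $u_{i,j}$ between cells $(i,j)$ and $(i+1,j)$.

\begin{lemma}\label{le:time}
Consider a machine with parameters $a,b$ in cell $(i,j)$. Up to an additive
error in $[0,\epsilon/2]$, its processing time is
\begin{itemize}
\item $a$ for $v_{i,j}$ and $b$ for $v_{i,j-1}$ (whenever these jobs exist),
\item $(a+b)/3$ for each of $u_{i-1,j}$ and $u_{i,j}$.
\end{itemize}
Every other job takes time at least $3$ on this machine.
\end{lemma}
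\begin{proof}
On a machine with parameters $a,b$ in cell $(i+x,j+y)$, the jobs $v_{i,j}$ and
$u_{i,j}$ take time, respectively,
\begin{gather}
aN^{-y}+\tfrac b2N^{y-1+2x}+\tfrac b2N^{y-1-2x},\label{eq:v}\\
\tfrac a3N^{-y}+\tfrac b3N^{y+2x-2}+\tfrac b3N^{y-2x}.\label{eq:u}
\end{gather}
Expression~(\ref{eq:v}) equals $a+b/N$ at $(x,y)=(0,0)$ and $b+a/N$ at
$(0,1)$. Expression~(\ref{eq:u}) equals $(a+b)/3+b/(3N^2)$ at $(0,0)$ and at
$(1,0)$. Each error is at most $3/N\le\epsilon/2$.

In all other cases some exponent of $N$ is a positive integer, so the time is
at least $N/3>3$. This is clear if $y<0$, so let $y\ge0$.
In~(\ref{eq:v}) the exponent $y-1+2|x|$ occurs, and it is positive unless
$x=0$ and $y\le1$. In~(\ref{eq:u}) the exponent $y+\max\{2x-2,-2x\}$ occurs,
and it is positive unless $y=0$ and $x\in\{0,1\}$.
\end{proof}

\subsection{From SAT to scheduling}
\begin{lemma}\label{le:complete}
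If $I_{sat}$ is satisfiable, then $I_{sch}$ has a schedule of makespan at most
$2+\epsilon$.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. If $z_i$ is true, put every $v_{i,j}$ on
$A_{i,j}$. If $z_i$ is false, put every $v_{i,j}$ on $A_{i,j+1}$. For each row
$j$ choose a variable $z_k$ whose value satisfies $\beta_j$. Put $u_{k,j}$ on
$A_{k,j}$, and put the other $n$ clause jobs of the row on
$B_{1,j},\dots,B_{n,j}$ in order. That is, $u_{i,j}$ goes to $B_{i+1,j}$ for
$i<k$ and to $B_{i,j}$ for $i>k$.

We read off the loads from Lemma~\ref{le:time} and Table~\ref{table:machine}.
A chosen machine $A_{k,j}$ has one clause job and at most one variable job.
Each takes time at most $1+\epsilon/2$, because $a=1$ if $z_k$ is true and
$b=1$ if $z_k$ is false. Any other machine has at most one job, which takes
time at most $2+\epsilon/2$.
\end{proof}

\subsection{From scheduling to SAT}
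\begin{lemma}\label{le:sound}
If $I_{sch}$ has a schedule of makespan less than $3$, then $I_{sat}$ is
satisfiable.
\end{lemma}
\begin{proof}
Consider column $i$. By Lemma~\ref{le:time}, the job $v_{i,j}$ is on $A_{i,j}$
or $A_{i,j+1}$, since the $B$-machines have $a=b=3$. No machine holds two
variable jobs, since $a+b\ge3$. The column has $m-1$ variable jobs, so exactly
one of $A_{i,1},\dots,A_{i,m}$ holds none of them, say $A_{i,h_i}$. Moving
away from row $h_i$ one row at a time, we see that
\begin{equation}\label{eq:column}
A_{i,j}\text{ holds }v_{i,j}\text{ if }j<h_i,\qquad
A_{i,j}\text{ holds }v_{i,j-1}\text{ if }j>h_i.
\end{equation}
There are $n+1$ blocks, so one of them contains none of the rows
$h_1,\dots,h_n$. Set $z_i$ to true if this block comes before row $h_i$, and
to false if it comes after.

Now consider any row $j$ of this block. By Lemma~\ref{le:time} its $n+1$
clause jobs are on machines of row $j$. Each of $B_{1,j},\dots,B_{n,j}$ holds
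at most one of them, since two would take time at least $4$. Hence some
$A_{i,j}$ holds a clause job, which takes time at least $1$. The variable job
on $A_{i,j}$ therefore takes time less than $2$. If $z_i$ is true, this job is
$v_{i,j}$ by~(\ref{eq:column}), so $a=1$ and $z_i\in\beta_j$. If $z_i$ is
false, it is $v_{i,j-1}$, so $b=1$ and $\neg z_i\in\beta_j$. Either way
$\beta_j$ is satisfied. As the block contains every clause of $I_{sat}$, the
lemma follows.
\end{proof}

Since $(3/2-\epsilon)(2+\epsilon)<3$, Lemmas~\ref{le:complete}
and~\ref{le:sound} show that a $(3/2-\epsilon)$-approximation algorithm
returns a schedule of makespan less than $3$ exactly when $I_{sat}$ is
satisfiable. This proves Theorem~\ref{th:main}.

\end{document}
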